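\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathbb D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cO}{\mathcal O}
\newcommand{\sT}{\mathsf T}
\newcommand{\dbar}{\bar\partial}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}

\title[Complete asymptotics of the height pairing]{Complete asymptotics of the Archimedean height pairing for differential forms on K\"ahler degenerations}
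\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We find the complete asymptotic expansion of the Archimedean height pairing of fiberwise exact forms on a one-parameter degeneration of compact K\"ahler manifolds, in every dimension and bidegree. The pairing is the sum of a multiple of $\log|s|$, a bounded rational function of $\log|s|$, and a H\"older continuous function. The limit mixed Hodge structure decides whether the rational function can be nonconstant. For curves this sharpens a theorem of Cao and answers his question on H\"older continuity, in general negatively. The main tool is a relative Dolbeault lemma for logarithmic forms. As an application, we determine which parabolic automorphisms of K3 surfaces have limit currents with H\"older potentials.
\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

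Consider a K\"ahler manifold $X$ of dimension $n+1\geq2$ and a proper holomorphic surjection $\pi\colon X\to S=\D$ which has connected fibers $X_s$ and is a submersion over $S^\circ=S\setminus\{0\}$. We call this a \emph{degeneration}. It is \emph{semistable} if $X_0$ is a reduced simple normal crossing divisor. After a base change $s=t^\nu$, every degeneration has a semistable model that is K\"ahler near the central fiber \cite{KKMS}. We fix such a $\nu$ and put
\[
L=\log|s|^{-2}.
\]

\begin{definition}
Fix $p,q\geq1$ with $p+q=n+1$. An \emph{admissible pair} consists of smooth real forms $\alpha,\beta$ near $X_0$, of types $(p,p)$ and $(q,q)$, whose restrictions to each smooth fiber are $d$-exact. They need not be closed on $X$. Their \emph{Archimedean height pairing} is
\[
\la\alpha,\beta\ra(s)=\int_{X_s}\varphi_s\wedge\beta,
\qquad\text{where } dd^c\varphi_s+\alpha|_{X_s}=0 .
\]
By the $\partial\dbar$-lemma, $\varphi_s$ exists and the integral does not depend on its choice.
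\end{definition}

Cao \cite{Cao1} introduced this pairing for $n=1$. Using the estimates of Dai--Yoshikawa \cite{DY} for small eigenvalues, he proved that $\la\alpha,\beta\ra-c\log|s|^2$ extends continuously to $s=0$ for some constant $c$. He asked whether the extension is H\"older continuous \cite[end of Section~4]{Cao1}. We remove the restriction on the dimension and obtain the whole expansion.

\begin{theorem}[Section~\ref{sec:asymp}]\label{thm:main}
For every admissible pair on a degeneration there are $c\in\R$ and a real rational function $R$, finite at infinity, such that
\[
\la\alpha,\beta\ra(s)=c\log|s|^2+R(L)+\rho(s),
\]
where $\rho(0)=0$ and $\rho$ is H\"older continuous near $0$ with every exponent less than $1/\nu$. Moreover, there are rational functions $R_{k,l}$ such that
\begin{equation}\label{eq:expansion}
\rho(s)\sim\sum_{\substack{k,l\in\frac1\nu\mathbb Z_{\geq0}\\ k+l>0,\ k-l\in\mathbb Z}}s^k\bar s^{\,l}R_{k,l}(L),
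\end{equation}
and this expansion can be differentiated term by term.

If the degeneration is semistable, then $c=\int_Z\beta$ for any $Z\in H_{2q}(X_0,\R)$ whose Poincar\'e dual in $H^{2p}(X)=H^{2p}(X_0)$ is $[\alpha|_{X_0}]$. Such a $Z$ exists.
\end{theorem}

In particular $\la\alpha,\beta\ra-c\log|s|^2$ is continuous and approaches its limit at the rate $O(1/L)$. It is H\"older continuous exactly when $R$ is constant. For $n=1$ and $X_0=\sum C_i$ semistable, $Z=\sum x_iC_i$ solves $Z\cdot C_j=\int_{C_j}\alpha$, so $c$ agrees with the constant in \cite{Cao1}. We identify $R$ in Proposition~\ref{prop:leading}. This leads to the following criterion.

\begin{theorem}[Section~\ref{sec:holder}]\label{thm:holder}
Let $K\subset H^{2p-1}(X_s,\C)$ be the monodromy invariant part, with its limit mixed Hodge structure. The following are equivalent:
\begin{enumerate}
\item $\la\alpha,\beta\ra-c\log|s|^2$ is H\"older continuous for every admissible pair;
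\item $K=F^pK+\ol{F^pK}$.
\end{enumerate}
If they fail, there is a counterexample with $c=0$ and with $\alpha,\beta$ exact on a neighborhood of $X_0$.
\end{theorem}

For curves the answer is explicit. Suppose that $X_0$ is a reduced nodal curve with dual graph $\Gamma$, and that $\alpha$ has integral zero on each component. Solve $dd^c\varphi_i+\alpha=0$ on the normalization of each component $C_i$. The jumps of the $\varphi_i$ across the nodes define a class $j_\alpha\in H^1(\Gamma,\R)$. Let $(\cdot,\cdot)$ be the inner product of harmonic representatives, where the edges are orthonormal.

\begin{corollary}[Section~\ref{sec:curves}]\label{cor:curves}
Let $n=1$.
\begin{enumerate}
\item For an arbitrary singular fiber, the conditions of Theorem~\ref{thm:holder} hold if and only if the dual graph of a normal crossing model of $X_0$ is a tree.
\item If $X_0$ is reduced and nodal, and $\alpha,\beta$ have integral zero on each component, then
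\[
\la\alpha,\beta\ra(s)=\sum_i\int_{C_i}\varphi_i\beta-\frac{(j_\alpha,j_\beta)}{L}+O(L^{-2}).
\]
If $j_\alpha=0$, the pairing is H\"older continuous. Thus $\la\alpha,\alpha\ra$ is H\"older continuous if and only if $j_\alpha=0$.
\end{enumerate}
\end{corollary}

So Cao's question has a negative answer as soon as the dual graph contains a cycle, and the rate $1/L$ is optimal. The expansion \eqref{eq:expansion} comes from an exact formula, valid over a base of any dimension.

\begin{theorem}[Section~\ref{sec:structure}]\label{thm:structure}
Let $\pi\colon X\to\D^r$ be a semistable K\"ahler family as in Section~\ref{sec:logforms}, and let $L_j=\log|s_j|^{-2}$. For every admissible pair we have, near the origin,
\[
\la\alpha,\beta\ra=A/B,\qquad A,B\in C^\infty[L_1,\dots,L_r].
\]
The function $B$ is independent of $\alpha,\beta$ and has no zero on $\{s_1\cdots s_r\neq0\}$ near the origin.
\end{theorem}

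For $r\geq2$ we do not determine the leading behavior of this quotient.

\begin{remark}
For algebraic cycles in place of smooth forms, logarithmic asymptotics are due to Pearlstein \cite{Pea}, Holmes--de Jong \cite{HdJ} and Brosnan--Pearlstein \cite{BP}. Nakayama \cite{Nak} recently identified the coefficient with Beilinson's local index in all dimensions, and our $c$ is the analogue of that index. The results in higher dimension rest on the variation of mixed Hodge structure attached to a pair of cycles. Forms that are only fiberwise closed do not give such a variation.

Theorem~\ref{thm:main} is also an analogue of Barlet's expansion of fiber integrals \cite{Bar}, with rational functions of $L$ in place of polynomials. Related analytic results are the expansions of Melrose--Zhu \cite{MZ} for constant curvature metrics on Lefschetz fibrations, and Cao's estimates for the Laplacian on functions in higher dimension \cite{Cao2}.
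\end{remark}

The pairing in \cite{Cao1} was motivated by dynamics. Let $T$ be a parabolic automorphism of a projective elliptic K3 surface, and let $\omega$ be a K\"ahler form. After replacing $T$ by a power, the current $\lim k^{-2}T^k_*\omega$ has continuous potentials, by Filip--Tosatti \cite{FT} for irreducible fibers and by \cite{Cao1} in general. H\"older continuity is left open in \cite{Cao1}. On a fiber of type $I_m$, $m\geq1$, a power of $T$ acts on the smooth part of each component by $w\mapsto\tau w$.

\begin{corollary}[Section~\ref{sec:k3}]\label{cor:k3}
The limit current has H\"older continuous potentials if and only if $|\tau|=1$ at every fiber of type $I_m$, $m\geq1$. This condition fails for some elliptic K3 surfaces with $24$ nodal fibers.
\end{corollary}

\begin{remark}
The mechanism behind this last corollary is classical. A term of order $1/\log|s|$ appears in Silverman's formulas for the variation of the canonical height of a section near multiplicative reduction \cite{Sil1,Sil2}.
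\end{remark}

The proof does not use the results on small eigenvalues. On one fiber, the pairing is expressed through primitives of $\alpha$ and $\beta$ that respect the Hodge filtration. We show that these primitives can be chosen with coefficients that are polynomials in the functions $\log|z_i|$ over $C^\infty(X)$. For this we prove a relative version of Burgos's logarithmic Dolbeault lemma \cite{Bur}, and Theorem~\ref{thm:structure} follows. To find the leading term, we use the Clemens--Schmid sequence to construct primitives on the total space up to a small error. This reduces $R$ to a matrix coefficient of a nilpotent orbit.

Section~\ref{sec:prep} contains the Hodge-theoretic preparation, and Section~\ref{sec:dolbeault} the relative Dolbeault lemma. Primitives are estimated in Section~\ref{sec:estimates}. The one-parameter results are proved in Section~\ref{sec:asymp} and applied to K3 surfaces in Section~\ref{sec:k3}.

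\subsection*{Notation and conventions}
We put $\kappa=i/2\pi$ and $dd^c=\kappa\,\partial\dbar$. A form lies in $F^p$ if all its components have holomorphic degree at least $p$. We write $X^\circ=\pi^{-1}(S^\circ)$ and shrink $S$ freely. Over a disk, a quantity is \emph{moderate} if it is $O(L^M)$ for some $M$, and \emph{negligible} if it is $O(|s|L^M)$ for some $M$.

\section{Technical preparation}\label{sec:prep}

\subsection{Logarithmic forms}\label{sec:logforms}
Let $S=\D^r$ and $S^\circ=\{s_1\cdots s_r\neq0\}$. A \emph{semistable K\"ahler family} is a proper holomorphic map $\pi\colon X\to S$ from a K\"ahler manifold, with connected fibers of dimension $n$, with the following properties. The set $X\setminus X^\circ$ is a simple normal crossing divisor, and each point of $X_0$ has centered coordinates $z_1,\dots,z_{n+r}$ in which
\[
s_j=\prod_{i\in I_j}z_i\qquad(1\leq j\leq r),
\]
for disjoint nonempty sets $I_j$. The $z_i$ with $i\in\bigcup I_j$ are the \emph{logarithmic variables}.

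Following \cite{Bur}, let $\cE_X$ be the sheaf of functions on $X^\circ$ that are, locally on $X$, polynomials with smooth coefficients in the $\log|z_i|^2$, where $z_i$ runs over the logarithmic variables. These are actual functions, so the coefficients need not be unique. Put
\[
\cE^{k,l}_X=\cE_X\otimes\Omega^k_X(\log)\otimes\ol{\Omega^l_X(\log)},\qquad
\cE^{k,l}_{X/S}=\cE_X\otimes\Omega^k_{X/S}(\log)\otimes\ol{\Omega^l_{X/S}(\log)}.
\]
These fine sheaves form complexes $\cE_X^\bullet$ and $\cE^\bullet_{X/S}$, filtered by $F$ and stable under conjugation. We restrict all sheaves to $X_0$, so $\Gamma$ denotes germs of sections along $X_0$. Let $\cE_S$ be the ring of germs at $0$ of functions in $C^\infty[L_1,\dots,L_r]$.

Fix a smooth Hermitian metric $g$ on the logarithmic tangent bundle of $X$. The $g$-volume of $X_s$, and the $g$-norm of any element of $\Gamma\cE_X^\bullet$, are bounded by polynomials in the $L_j$.

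If $r=1$, each $f\in\cE_S$ has a unique \emph{leading polynomial} $f_0$ such that $f-f_0(L)$ is negligible. Then $s\partial_sf+f_0'(L)$ is negligible too.

\subsection{Limit Hodge structures}
We use the following two published results.

\begin{theorem}[\cite{Ste} for $r=1$; \cite{Fuj1,Fuj2}]\label{thm:free}
For a semistable K\"ahler family, the sheaves $R^l\pi_*\Omega^k_{X/S}(\log)$ are locally free and the Hodge spectral sequence for $\mathcal H^k=R^k\pi_*\Omega^\bullet_{X/S}(\log)$ degenerates at $E_1$. The monodromy is unipotent, and $\mathcal H^k$ is the canonical extension of the flat bundle $H^k(X_s,\C)$.
\end{theorem}

Let $r=1$. Write $H^k$ for the space of multivalued flat sections, and $N$ for the logarithm of the monodromy. With $z=\log s/2\pi i$, the Hodge filtration of $X_s$ is $e^{zN}\Psi(s)$, where $\Psi$ is holomorphic at $0$. The limit filtration is $F=\Psi(0)$. The residue of the Gauss--Manin connection is a nonzero multiple of $N$.

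\begin{theorem}[\cite{Cle}, {\cite[Chapter~11]{PS}}]\label{thm:CS}
For a semistable degeneration, $F$ and the weight filtration of $N$, centered at $k$, define a mixed Hodge structure on $H^k$. The map $N$ is a morphism of type $(-1,-1)$. The following sequence is exact:
\[
H^k(X,X^\circ)\to H^k(X)\to H^k\xrightarrow{\,N\,}H^k .
\]
\end{theorem}

\subsection{The pairing on one fiber}
Fix a smooth fiber $X_s$. Then $H^{2p-1}=F^p\oplus\ol{F^p}$, and we let $\Pi_s$ be the projection onto $F^p$. Under the cup product, $F^pH^{2p-1}$ and $F^qH^{2q-1}$ annihilate each other. Choose closed forms $\theta_j\in F^p$ and $\vartheta_k\in F^q$ representing bases of these two spaces. The square matrix $G=(\int\theta_j\wedge\bar\vartheta_k)$ is then invertible.

\begin{lemma}\label{lem:fiber}
Let $a\in F^p$ and $b\in F^q$ be forms on $X_s$ with $da=\alpha$ and $db=\beta$. Put $u=[a-\bar a]$ and $v=[b-\bar b]$. Then
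\begin{align}
\la\alpha,\beta\ra(s)&=2\pi i\Big(\int a\wedge\bar b+\int\Pi_su\cup v\Big)\label{eq:proj}\\
&=\frac{2\pi i}{\det G}\,\det\begin{pmatrix}\int a\wedge\bar b&\big(\int a\wedge\bar\vartheta_k\big)_k\\[2pt] \big(\int\theta_j\wedge\bar b\big)_j&G\end{pmatrix}.\label{eq:det}
\end{align}
\end{lemma}

\begin{proof}
Take real forms $\varphi,\psi$ of types $(p-1,p-1)$ and $(q-1,q-1)$ with $dd^c\varphi=-\alpha$ and $dd^c\psi=-\beta$. The form $a_0=\kappa\partial\varphi\in F^p$ satisfies $da_0=\alpha$ and $a_0=\bar a_0+\kappa\,d\varphi$. Since $\bar a_0\wedge\ol{F^q}=0$, we get for every $\eta\in F^q$ of degree $2q-1$
\begin{equation}\label{eq:a0}
\int a_0\wedge\bar\eta=-\kappa\int\varphi\wedge d\bar\eta .
\end{equation}
Taking $\eta=b_0=\kappa\partial\psi$ gives $\la\alpha,\beta\ra=2\pi i\int a_0\wedge\bar b_0$.

Write $a=a_0+\xi$ and $b=b_0+\eta$, with $\xi\in F^p$ and $\eta\in F^q$ closed. By \eqref{eq:a0} and its analogue for $b_0$,
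\[
\int a\wedge\bar b=\int a_0\wedge\bar b_0+\int\xi\wedge\bar\eta .
\]
We have $\Pi_su=[\xi]$ and $v=[\eta]-[\bar\eta]$, so $\int\Pi_su\cup v=-\int\xi\wedge\bar\eta$. This proves \eqref{eq:proj}. In the same way, $\int a\wedge\bar\vartheta_k=\int\xi\wedge\bar\vartheta_k$ and $\int\theta_j\wedge\bar b=\int\theta_j\wedge\bar\eta$. Expanding $[\xi]$ in the basis $[\theta_j]$ now shows that $\int a\wedge\bar b-\int\xi\wedge\bar\eta$ is the Schur complement of $G$ in \eqref{eq:det}.
\end{proof}

\subsection{Nilpotent orbits}
Consider a semistable degeneration. Put $H=H^{2p-1}$, and let $K_N\subset H$ and $K'_N\subset H^{2q-1}$ be the kernels of $N$. The cup product identifies $K_N'$ with the linear forms on $H$ that vanish on $NH$. For a mixed Hodge substructure $K\subset K_N$, put
\[
K^+=F^pK+\ol{F^pK}.
\]
If a subspace $V\subset H$ is complementary to $\ol V$, let $\Pi(V)$ be the projection onto $V$ along $\ol V$. The rescaling in the next proof is the standard one from \cite{Sch}.

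\begin{lemma}\label{lem:orbit}
For large $y$, the space $e^{iyN}F^p$ is complementary to its conjugate. For $u\in K_N$ and $v\in K'_N$ put
\[
r_{u,v}(y)=\int\Pi(e^{iyN}F^p)u\cup v .
\]
\begin{enumerate}
\item The function $r_{u,v}$ is rational and finite at infinity.
\item The difference $\int\Pi_su\cup v-r_{u,v}(L/4\pi)$ is negligible.
\item The function $r_{u,v}$ is constant for every $v\in K'_N$ if and only if $u\in K_N^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
Center the weight filtration $W$ of $N$ at $0$. By Jacobson--Morozov there is a real grading $Y$ of $W$ with $[Y,N]=-2N$. Use it to identify $H$ with $\mathrm{Gr}^WH$, and let $\hat F$ be the induced Hodge filtration. The real operator $\tau_y=y^{Y/2}$ satisfies
\[
\tau_ye^{iyN}=e^{iN}\tau_y,\qquad \tau_yF\to\hat F\quad(y\to\infty).
\]

The space $\mathrm{Gr}^WH$ is a direct sum of \emph{strings} with bases $x,Nx,\dots,N^hx$. Here $x$ has weight $h$, and $N^hx\in\ker N$ has a pure Hodge type $(k,l)$ with $k+l+h=2p-1$. Identify such a string with $\C[\xi]/(\xi^{h+1})$, where $N$ acts as $\xi$. Put $m=p-l$ and $m'=p-k$, so that $m+m'=h+1$. The spaces $e^{iN}\hat F^p$ and its conjugate are direct sums of their intersections with the strings, which are
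\[
\{e^{i\xi}P:\deg P<m\}\qquad\text{and}\qquad\{e^{-i\xi}Q:\deg Q<m'\}.
\]
These are complementary. This is clear if $m\leq0$ or $m'\leq0$. Otherwise, the functions $e^{i\xi}P+e^{-i\xi}Q$ are the solutions of a linear differential equation of order $h+1$, so they correspond bijectively to their $h$-jets at $0$. This proves the first assertion, and
\begin{equation}\label{eq:rescale}
r_{u,v}(y)=(v\circ\tau_y^{-1})\big(\Pi(e^{iN}\tau_yF^p)\,\tau_yu\big),\qquad
\Pi(e^{iN}\tau_yF^p)\to\hat\Pi:=\Pi(e^{iN}\hat F^p).
\end{equation}

(1) Rationality follows from Cramer's rule. Since $u\in W_0$ and $v$ vanishes on $W_{-1}\subset NH$, both $\tau_yu$ and $v\circ\tau_y^{-1}$ stay bounded.

(2) We have $y=\operatorname{Im}z=L/4\pi$. The real operator $e^{(\operatorname{Re}z)N}$ fixes $u$ and $v$, so we may replace $e^{zN}\Psi(s)$ by $e^{iyN}\Psi(s)$. Write $\Psi(s)=\gamma(s)F$ with $\gamma(s)=1+O(|s|)$. Then $\tau_y\gamma(s)\tau_y^{-1}-1$ is negligible. Since $\Pi$ is smooth near $e^{iN}\hat F^p$, the claim follows from \eqref{eq:rescale}.

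(3) The projection $\Pi(e^{iyN}F^p)$ is the identity on $F^pK_N$ and zero on its conjugate. Hence adding an element of $K_N^+$ to $u$ changes $r_{u,v}$ by a constant, which gives one implication.

Suppose $u\notin K_N^+$. Modify $u$ by $K_N^+$ so that $u\in W_{-h}$ with $h$ as large as possible. By maximality, its image $\hat u\in\mathrm{Gr}^W_{-h}$ has a nonzero component of a type $(k,l)$ with $k,l<p$. In particular $h\geq1$. Choose the strings so that this component is the last vector $N^hx$ of one of them. The other components of $\hat u$ lie in other strings. Let $v\in K_N'$ be the coordinate of $x$. By \eqref{eq:rescale},
\begin{equation}\label{eq:limit}
y^hr_{u,v}(y)\to v(\hat\Pi N^hx)=P(0),
\end{equation}
where $e^{i\xi}P+e^{-i\xi}Q=\xi^h+O(\xi^{h+1})$ and $m,m'\geq1$. The two summands are the residues at $\zeta=\pm i$ of $h!\,e^{\zeta\xi}(\zeta-i)^{-m}(\zeta+i)^{-m'}$. Therefore
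\[
P(0)=h!\binom{-m'}{m-1}(2i)^{-h}\neq0,
\]
and $r_{u,v}$ is not constant.
\end{proof}

\section{A relative logarithmic Dolbeault lemma}\label{sec:dolbeault}

In this section $\pi\colon X\to S=\D^r$ is a semistable K\"ahler family. Our goal is the following statement.

\begin{theorem}\label{thm:primitive}
Choose frames of the bundles $\mathcal H^k$ adapted to $F$, and represent their members by relatively closed forms $e_j\in\Gamma\cE^\bullet_{X/S}$ in the corresponding steps of $F$. Then for every $p$ the inclusion
\[
\bigoplus_{e_j\in F^p}\cE_S\,e_j\longrightarrow\Gamma F^p\cE^\bullet_{X/S}
\]
is a quasi-isomorphism, the left side having zero differential.
\end{theorem}

Representatives $e_j$ exist because $\Omega^\bullet_{X/S}(\log)\otimes\mathcal A_X^{0,\bullet}$, with $\mathcal A_X$ the smooth forms, is a filtered fine resolution of $\Omega^\bullet_{X/S}(\log)$ that maps to $\cE^\bullet_{X/S}$.

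\subsection{The case of a node}
We need holomorphic parameters $x$. Let $\cE\{x\}(z)$ be the space of germs at the origin of polynomials in the logarithms $\ell_{z_i}=\log|z_i|^2$ of the logarithmic variables, whose coefficients are smooth in $(x,z)$ and holomorphic in $x$. We will use Borel's lemma and the Cauchy transform for functions with values in a Fr\'echet space, where the usual proofs apply.

\begin{lemma}\label{lem:node}
Let $z,w$ be logarithmic variables and let $y$ denote the other variables. The operator $\delta=\bar z\partial_{\bar z}-\bar w\partial_{\bar w}$ is surjective on $\cE\{x\}(z,w,y)$. With the logarithmic variable $t=zw$, the map $(f_1,f_2)\mapsto f_1+wf_2$ is an isomorphism
\[
\cE\{x,z\}(t,y)\oplus\cE\{x,w\}(t,y)\longrightarrow\ker\delta .
\]
\end{lemma}

\begin{proof}
Multiplication by $\ell_t$ or by the $\ell_{y_i}$ commutes with $\delta$, and $\ell_z=\ell_t-\ell_w$. So it suffices to solve $\delta f=f_0\ell_w^j$, where $f_0$ is a smooth compactly supported function of $(z,w)$ with values in a Fr\'echet space $V$ of functions of $(x,y)$.

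\emph{Step 1: one variable.} Let $l\geq0$ be an integer and $\phi\in C^\infty(\C,V)$. We claim that
\[
(l-\bar w\partial_{\bar w})f=\phi\,\ell_w^j
\]
has a solution on the unit disk that is a polynomial of degree at most $j+1$ in $\ell_w$ with smooth coefficients. On $w^{k'}\bar w^{l'}V[\ell_w]$ the operator acts as $l-l'-\partial/\partial\ell_w$. This map is surjective, and has a right inverse that raises the degree by at most one. So there is a solution in formal power series. By Borel's lemma we are reduced to a right side $\phi'$ that is smooth and flat at $0$. Then take $f=\bar w^{\,l}h$, where $\partial_{\bar w}h=-\phi'/\bar w^{\,l+1}$.

\emph{Step 2: the Taylor series along $z=0$.} Write $f_0\sim\sum z^k\bar z^l\phi_{kl}(w)$. We have
\[
\delta\big(z^k\bar z^lf(w)\big)=z^k\bar z^l(l-\bar w\partial_{\bar w})f .
\]
Step 1 solves the equation for each $(k,l)$, on one disk and with one bound for the degree in $\ell_w$. Apply Borel's lemma in $z$ to the coefficient of each power of $\ell_w$. We are left with a right side $\sum_mh_m\ell_w^m$ whose Taylor series along $z=0$ vanishes for $w\neq0$.

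Each Taylor coefficient of the tuple $(h_m)$ thus lies in the closed space of tuples $(h_m'(w))$ with $\sum h'_m\ell_w^m=0$. Apply Borel's lemma with values in this space, and subtract the result from $(h_m)$. The function $\sum h_m\ell_w^m$ is unchanged, and now every $h_m$ is flat along $z=0$.

\emph{Step 3: a flat right side.} Substitute $\ell_w=\ell_t-\ell_z$. The product of $\ell_z$ and a function flat along $z=0$ is again smooth and flat. So it remains to solve $\delta f=h$ with $h$ smooth and flat along $z=0$. After a cutoff, $h$ has compact support. Then $\bar z^{-1}h(z,t/z)$, extended by zero at $z=0$, is smooth in $(z,t)\in\C^2$ and has bounded support in $z$. Its Cauchy transform $\Phi(z,t)$ in $z$ is smooth, and $f=\Phi(z,zw)$ solves the equation.

\emph{Step 4: the kernel.} If $\delta f=0$, then $f$ is holomorphic on each annulus $zw=t\neq0$. For a small fixed $\varepsilon$, Cauchy's formula gives $f=f_1+wf_2$ with
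\[
f_1=\frac1{2\pi i}\oint_{|\zeta|=\varepsilon}\frac{f(\zeta,t/\zeta)}{\zeta-z}\,d\zeta,\qquad
f_2=\frac1{2\pi i}\oint_{|\zeta|=\varepsilon}\frac{f(t/\zeta,\zeta)}{\zeta(\zeta-w)}\,d\zeta .
\]
These functions lie in the stated spaces. They are unique because Laurent expansions are unique.
\end{proof}

\subsection{The local statement}
Let $\cG$ be the sheaf on $X_0$ of germs at $(x,0)\in X\times S$ of polynomials in $L_1,\dots,L_r$ whose coefficients are smooth in $(x,s)$ and holomorphic in $x$. Let $\cF\subset\cE_X$ be its image under $\Phi\mapsto\Phi(x,\pi(x))$.

\begin{lemma}\label{lem:local}
The complex $\cE^{0,\bullet}_{X/S}$ is a resolution of $\cF$. The Koszul complex of $(\pi_j-s_j)_{1\leq j\leq r}$ on $\cG$ is a left resolution of $\cF$.
\end{lemma}

\begin{proof}
At a point of $X_0$, the first complex is the Koszul complex of $n$ commuting operators. These are $\bar z_i\partial_{\bar z_i}-\bar z_{i'}\partial_{\bar z_{i'}}$ for consecutive $i,i'$ in the same $I_j$, and $\partial_{\bar z_i}$ for the nonlogarithmic variables. We prove the first assertion by induction on $n$, allowing holomorphic parameters. The case $n=0$ is trivial. If one operator is surjective, the complex is quasi-isomorphic to the Koszul complex of the other operators on its kernel.

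Suppose there is a nonlogarithmic variable $z_i$. Then $\partial_{\bar z_i}$ is surjective, and by Cauchy's formula its kernel is the space in which $z_i$ has become a holomorphic parameter. Otherwise, let $z,w$ be the first two variables of some $I_j$, and apply Lemma~\ref{lem:node}. On each summand of $\ker\delta$, the other operators act as the operators of the family in which $z,w$ are replaced by the single variable $t=zw$. In both cases the induction hypothesis gives exactness in positive degrees. It also shows that the kernel in degree zero consists of the functions $\Phi(z,\pi(z))$ with $\Phi\in\cG$.

For the second assertion, let $\Lambda$ be the set of exponents $k$ with $\min_{i\in I_j}k_i=0$ for every $j$. Every monomial in $z$ is uniquely a product of a $z^k$, $k\in\Lambda$, and a monomial in the $\pi_j$. Regrouping power series identifies a stalk of $\cG$ with the space of germs
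\[
\sum_{k\in\Lambda}z^k\,\Phi_k(t,s)\in\cE\{z,t\}(s),
\]
in such a way that $\pi_j$ acts as $t_j$. Divided differences show that $(t_j-s_j)$ is a regular sequence on this space, and that the quotient is obtained by setting $t=s$. The quotient injects into $\cE_X$, because on a smooth fiber the $z^k$, $k\in\Lambda$, are nonzero multiples of distinct Laurent monomials.
\end{proof}

\subsection{The global statement}
\begin{proof}[Proof of Theorem~\ref{thm:primitive}]
Pass to the graded pieces for $F$. By Theorem~\ref{thm:free} and Lemma~\ref{lem:local}, it suffices to show that for $E=\Omega^k_{X/S}(\log)$ the natural map
\begin{equation}\label{eq:basechange}
\cE_S\otimes_{\cO_{S,0}}(R^l\pi_*E)_0\longrightarrow H^l(X_0,\cF\otimes E)
\end{equation}
is an isomorphism. Let $b_l$ be the rank of $R^l\pi_*E$.

For a small polydisk $U\ni0$, let $V=V_{m,U}$ be the space of functions on $U\cap S^\circ$ that are polynomials of degree at most $m$ in the $L_j$ over $C^\infty(U)$. It is the quotient of a finite power of $C^\infty(U)$ by a closed subspace, so it is a nuclear Fr\'echet space. We use the standard fact that completed tensor product with a nuclear Fr\'echet space preserves exact sequences of Fr\'echet spaces (see \cite{Tre} for the theory). In particular, holomorphic maps to $V$ lift locally to that power of $C^\infty(U)$. Hence $\cG$ is the direct limit over $(m,U)$ of the sheaves $\cO_X\hat\otimes V$ of $V$-valued holomorphic functions.

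Let $U'\ni0$ be another small polydisk. By Cartan's Theorem B, Dolbeault representatives of frames of the $R^l\pi_*E$ give a continuous $\cO(U')$-linear quasi-isomorphism
\[
\bigoplus_l\cO(U')^{b_l}[-l]\longrightarrow A^{0,\bullet}(\pi^{-1}U',E).
\]
It remains a quasi-isomorphism after applying $\hat\otimes V$. The right side then becomes the $V$-valued Dolbeault complex, which computes the cohomology of $E\hat\otimes V$. Take the limit over $U'$, and then over $(m,U)$. Since $X_0$ is compact, we obtain
\[
H^l(X_0,\cG\otimes E)=\cE\{t\}(s)^{b_l},
\]
where $\pi_j$ acts as $t_j$. The sequence $(t_j-s_j)$ is regular on $\cE\{t\}(s)$, with quotient $\cE_S$. So the spectral sequence of the Koszul resolution in Lemma~\ref{lem:local} degenerates, and \eqref{eq:basechange} is an isomorphism.
\end{proof}

\begin{corollary}\label{cor:primitive}
\begin{enumerate}
\item If $\gamma\in\Gamma F^p\cE^\bullet_{X/S}$ is exact on every smooth fiber, then $\gamma=da$ for some $a\in\Gamma F^p\cE^\bullet_{X/S}$.
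\item If $\gamma\in\Gamma\cE^{2n}_{X/S}$, then $\int_{X_s}\gamma$ belongs to $\cE_S$.
\end{enumerate}
\end{corollary}

\begin{proof}
In both cases $\gamma$ is closed, so $\gamma=da+\sum f_je_j$ with $f_j\in\cE_S$. In (1) the $f_j$ vanish, because the $e_j$ are independent in the cohomology of each smooth fiber. In (2), each $\int_{X_s}e_j$ is holomorphic on $S^\circ$ and bounded by a polynomial in $L_1,\dots,L_r$. It therefore extends holomorphically to $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:structure}}\label{sec:structure}
Corollary~\ref{cor:primitive}(1) gives primitives $a\in\Gamma F^p\cE^\bullet_{X/S}$ of $\alpha$ and $b\in\Gamma F^q\cE^\bullet_{X/S}$ of $\beta$. Take the $\theta_j$ and $\vartheta_k$ among the forms of Theorem~\ref{thm:primitive}. By Corollary~\ref{cor:primitive}(2), every entry of the matrix in \eqref{eq:det} belongs to $\cE_S$. This proves the theorem, with $B=\det G$. \qed

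\begin{remark}\label{rem:B}
For $r=1$, the leading polynomial $B_0$ of $B$ is nonzero. Indeed, with $y=L/4\pi$, it is the determinant of the cup product between $e^{iyN}F^p$ and $\ol{e^{iyN}F^q}$. The annihilator of the second space is $\ol{e^{iyN}F^p}$. So $B_0(L)\neq0$ for large $L$, by Lemma~\ref{lem:orbit}.
\end{remark}

\section{Estimates of primitives}\label{sec:estimates}

In this section $\pi\colon X\to\D$ is a semistable degeneration with K\"ahler form $\omega$, and $X_0=\sum C_i$.

\subsection{A uniform estimate}
The next proof uses the stability of the Hodge spectrum under bi-Lipschitz maps, an idea due to Dodziuk \cite{Dod}.

\begin{proposition}\label{prop:estimate}
There are K\"ahler metrics $\omega_s$ on $X_s$ with $C^{-1}L^{-1}g\leq\omega_s\leq Cg$ and the following property. Every exact form $\gamma\in F^p$ on $X_s$ has a primitive $\gamma'\in F^p$ with
\[
\|\gamma'\|_{L^2(\omega_s)}\leq CL^M\|\gamma\|_{L^2(\omega_s)} .
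\]
The constants $C$ and $M$ are independent of $s$ and $\gamma$.
\end{proposition}

\begin{proof}
Let $\lambda_i$ be the logarithm of the norm of the canonical section of $\cO(C_i)$. Choose the metrics so that $\sum\lambda_i=\log|s|$. Then $|\lambda_i|\leq CL$, the forms $dd^c\lambda_i$ are smooth on $X$, and $g$ is equivalent to $\omega+\sum d\lambda_i\wedge d^c\lambda_i$. So for a small fixed $\varepsilon>0$ the forms
\[
\omega_s=\Big(\omega+\frac{\varepsilon}{L}\sum_idd^c\lambda_i^2\Big)\Big|_{X_s}
\]
are K\"ahler and satisfy the stated bounds.

Next we compare different fibers. In a chart where $C_i=\{z_i=0\}$, consider the Euler field $z_i\partial_{z_i}+\bar z_i\partial_{\bar z_i}$. As a section of the logarithmic tangent bundle, its restriction to $C_i$ does not depend on the chart. A partition of unity gives a smooth real logarithmic vector field $E_i$ near $X_0$ that has this restriction and satisfies $E_i\log s=1$.

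Logarithmic vector fields are tangent to $C_i$. Hence, in the logarithmic coordinate frame, the coefficients of the Lie derivative $\mathcal L_{E_i}g$ are smooth and vanish on $C_i$. Thus $\lambda_i\mathcal L_{E_i}g$ is $g$-bounded. So is $d\lambda_i$. The field $E=\sum\lambda_iE_i$ therefore satisfies
\[
|\mathcal L_Eg|_g\leq C,\qquad EL=L,\qquad E\arg s=0 .
\]
Its flow at time $\sigma$ multiplies $L$ by $e^\sigma$ and is $e^{C\sigma}$-bi-Lipschitz. So $(X_s,g)$ is bi-Lipschitz to a fiber over a fixed circle $|s|=\varepsilon_0$, with a moderate constant.

On this compact family of fibers, exact forms have primitives with a uniform $L^2$ bound. Consequently every exact form $\gamma$ on $X_s$ has a primitive of $L^2(\omega_s)$-norm at most $\Lambda\|\gamma\|$, with $\Lambda$ moderate. Equivalently, the Hodge Laplacian of $\omega_s$ is at least $\Lambda^{-2}$ on exact forms.

Let $\mathsf G$ be its Green operator, and put $\gamma'=2\dbar^*\mathsf G\gamma$. This form lies in $F^p$ if $\gamma$ does. By the K\"ahler identities, $2(d\dbar^*+\dbar^*d)$ is the Hodge Laplacian. Hence $d\gamma'=\gamma$ and $\|\gamma'\|^2\leq2(\mathsf G\gamma,\gamma)\leq2\Lambda^2\|\gamma\|^2$.
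\end{proof}

The flow in this proof also shows that a real homology class on a fixed fiber is transported to $X_s$ as a cycle of moderate $g$-volume.

\subsection{Approximate primitives on the total space}
Let $\cI^\bullet\subset\cE_X^\bullet$ be the ideal generated by the smooth functions that vanish on $X_0$. We write $\gamma\equiv\gamma'$ if $\gamma-\gamma'\in\Gamma\cI^\bullet$. The ideal is stable under $d$ and conjugation. Its sections have negligible $g$-norm, since a smooth function vanishing on $X_0$ is $O(|s|)$.

A smooth form whose pullback to every $C_i$ vanishes lies in $\cI^\bullet$. Indeed, all its coefficients in a logarithmic frame vanish on each $C_i$.

\begin{lemma}\label{lem:acyclic}
The complex $\Gamma\cI^\bullet$ is acyclic.
\end{lemma}

\begin{proof}
The sheaves are fine, so it suffices to work at a point of $X_0$. Let $z_1$ be a logarithmic variable with Euler field $E$, and let $\phi_\sigma$ multiply $z_1$ by $\sigma\in(0,1]$. If $f$ is smooth and vanishes on $X_0$, then $\sigma^{-1}f\circ\phi_\sigma$ is smooth up to $\sigma=0$ and vanishes on $X_0$. Powers of $\log\sigma$ are integrable. So $\gamma\mapsto\int_0^1\phi_\sigma^*(\iota_E\gamma)\,d\sigma/\sigma$ preserves $\cI^\bullet$. By Cartan's formula it is a contracting homotopy.
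\end{proof}

An \emph{approximate primitive} of $\alpha$ is a form $a\in\Gamma F^p\cE_X^{2p-1}$ with $da\equiv\alpha$.

\begin{proposition}\label{prop:approx}
Let $\alpha$ be a smooth real $(p,p)$-form that is exact on the smooth fibers. Then there is a closed smooth real form $\tilde\alpha$ with the same pullbacks to the $C_i$ as $\alpha$. Moreover, $\alpha$ has an approximate primitive.
\end{proposition}

\begin{proof}
Let $\tilde{\mathcal A}^\bullet$ be the quotient of the smooth de Rham complex of $X$ by the forms that pull back to zero on every $C_i$. Let $\tilde\Omega^\bullet=\Omega_X^\bullet/s\,\Omega_X^\bullet(\log)$ be its holomorphic analogue. Both have Mayer--Vietoris resolutions by the de Rham complexes of the intersections of the $C_i$ (see \cite[\S1]{Fri}). So both resolve $\C$ on $X_0$, and $\tilde\Omega^\bullet\to\tilde{\mathcal A}^\bullet$ is a filtered quasi-isomorphism.

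By continuity, $d\alpha$ pulls back to zero on each $C_i$. Thus $\alpha$ is closed in $\tilde{\mathcal A}^\bullet$. The quotient map onto $\tilde{\mathcal A}^\bullet$ is a surjective quasi-isomorphism of complexes of fine sheaves, so $\alpha$ lifts to a closed form $\tilde\alpha$, which we may take to be real.

The periods of $\tilde\alpha$ over transported cycles in $X_s$ are constant. They equal the periods of $\tilde\alpha-\alpha$, which are negligible. So $[\tilde\alpha]$ vanishes on $X_s$. By Theorem~\ref{thm:CS}, it vanishes in $H^{2p}(X^\circ)$.

Put $\mathcal Q^\bullet=\Omega_X^\bullet(\log)/s\,\Omega_X^\bullet(\log)$, and consider the commutative square of filtered complexes
\[
\begin{array}{ccc}
\tilde\Omega^\bullet&\longrightarrow&\mathcal Q^\bullet\\
\downarrow&&\downarrow\\
\tilde{\mathcal A}^\bullet&\longrightarrow&\cE_X^\bullet/\cI^\bullet .
\end{array}
\]
The form $\alpha$ defines a class in $\mathbb H^{2p}(F^p\tilde\Omega^\bullet)$. Let $x$ be its image in $\mathbb H^{2p}(F^p\mathcal Q^\bullet)$. It suffices to prove $x=0$, for then $\alpha$ is exact in $\Gamma F^p(\cE_X^\bullet/\cI^\bullet)$.

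The map $H^{2p}(X_0)\to\mathbb H^{2p}(\mathcal Q^\bullet)$ factors through $\mathbb H^{2p}(\Omega^\bullet_X(\log))=H^{2p}(X^\circ)$. So $x$ maps to zero in $\mathbb H^{2p}(\mathcal Q^\bullet)$. Now reduce modulo $s$ the exact sequence
\[
0\to F^{p-1}\Omega^\bullet_{X/S}(\log)[-1]\xrightarrow{\frac{ds}s\wedge}F^p\Omega^\bullet_X(\log)\to F^p\Omega^\bullet_{X/S}(\log)\to0 .
\]
By Theorem~\ref{thm:free} we get the exact sequence
\[
F^pH^{2p-1}\xrightarrow{\,N\,}F^{p-1}H^{2p-1}\to\mathbb H^{2p}(F^p\mathcal Q^\bullet)\to F^pH^{2p},
\]
which maps to the same sequence without filtrations. Hence $x$ comes from an element of $F^{p-1}H^{2p-1}\cap NH^{2p-1}$. By strictness of $N$, this element lies in $NF^pH^{2p-1}$. Therefore $x=0$.
\end{proof}

Let $a$ be an approximate primitive. Then $d(a-\bar a)\equiv0$. By Lemma~\ref{lem:acyclic}, $a-\bar a$ is congruent to a closed form on $X^\circ$, unique up to an exact one. Its restriction to the fibers is a monodromy invariant class
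\[
u(a)\in K_N .
\]

\begin{lemma}\label{lem:unique}
Modulo $K_N^+$, the class $u(a)$ depends only on $\alpha$.
\end{lemma}

\begin{proof}
The difference of two approximate primitives lies in $F^p$ and is congruent to a closed form $\xi$, with $[\xi]\in K_N$. Let $\vartheta_k$ be the forms representing a frame of $F^q\mathcal H^{2q-1}$. The holomorphic functions $\int_{X_s}\xi\wedge\vartheta_k$ are negligible, because $F^p\wedge F^q=0$ on a fiber. So $[\xi]$ annihilates the limit $F^q$, that is, $[\xi]\in F^pK_N$. The two classes $u(a)$ differ by $[\xi]-[\bar\xi]$.
\end{proof}

\section{Asymptotics of the pairing}\label{sec:asymp}

\subsection{The leading term}
\begin{proposition}\label{prop:leading}
Let $(\alpha,\beta)$ be an admissible pair on a semistable degeneration, with approximate primitives $a,b$. Put $u=u(a)\in K_N$ and $v=u(b)\in K_N'$. Then, up to negligible errors,
\begin{align}
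2\pi i\int_{X_s}a\wedge\bar b&=c\log|s|^2+c_0,\label{eq:affine}\\
\la\alpha,\beta\ra(s)&=c\log|s|^2+c_0+2\pi i\,r_{u,v}(L/4\pi).\label{eq:leading}
\end{align}
Here $c_0$ is a constant, and $c=\int_Z\beta$ as in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Take $\tilde\alpha$ and $\tilde\beta$ as in Proposition~\ref{prop:approx}. By Lemma~\ref{lem:acyclic} there is $\tilde a\equiv a$ with $d\tilde a=\tilde\alpha$ on $X^\circ$. The pair $(\tilde\alpha,\tilde a)$ defines a class $Z\in H^{2p}(X,X^\circ)\cong H_{2q}(X_0)$ that lifts $[\tilde\alpha]$. For small $\varepsilon$,
\[
c:=\int_Z\beta=\int_{|\pi|\leq\varepsilon}\tilde\alpha\wedge\tilde\beta-\int_{|\pi|=\varepsilon}\tilde a\wedge\tilde\beta .
\]
Another lift differs from $Z$ by the coboundary of a class on $X^\circ$. This does not change $c$, since $\tilde\beta$ is exact on $X^\circ$. In particular we may replace $Z$ by its real part. Letting $\varepsilon\to0$, we find
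\begin{equation}\label{eq:c}
c=-\lim_{\varepsilon\to0}\int_{|\pi|=\varepsilon}a\wedge\beta .
\end{equation}

By Corollary~\ref{cor:primitive}, the function $\Phi=\int_{X_s}a\wedge\bar b$ lies in $\cE_S$. Let $\Phi_0$ be its leading polynomial. We have
\[
d(a\wedge\bar b)\equiv\alpha\wedge\bar b-a\wedge\beta,
\]
and the two terms on the right have types $(n,n+1)$ and $(n+1,n)$. So $\partial\Phi=-\pi_*(a\wedge\beta)$, up to a negligible multiple of $ds/s$. Integrate over $|s|=\varepsilon$ and use \eqref{eq:c}. This gives $-2\pi i\,\Phi_0'(L)\to c$ as $L\to\infty$. The polynomial $\Phi_0'$ is therefore constant, and \eqref{eq:affine} follows.

On $X_s$, the form $\alpha-da$ is exact and negligible, and it lies in $F^p$. By Proposition~\ref{prop:estimate} it equals $da'$, with $a'\in F^p$ of negligible $L^2(\omega_s)$-norm. Define $b'$ in the same way, and apply \eqref{eq:proj} to $a+a'$ and $b+b'$.

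The first integral differs from $\Phi$ by a negligible amount. The classes in the second integral differ from $u$ and $v$ by classes with representatives of negligible norm, while $u$ and $v$ have representatives of moderate norm. On harmonic forms $\Pi_s$ is an orthogonal projection, so
\[
\Big|\int\Pi_s[\xi]\cup[\eta]\Big|\leq\|\xi\|_{L^2(\omega_s)}\|\eta\|_{L^2(\omega_s)}
\]
for closed forms $\xi,\eta$. Thus the second integral equals $\int\Pi_su\cup v$ up to a negligible error. Now \eqref{eq:leading} follows from Lemma~\ref{lem:orbit}(2).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose first that the degeneration is semistable. By Theorem~\ref{thm:structure} and Remark~\ref{rem:B}, we have $\la\alpha,\beta\ra=A/B$ with $B=B_0(L)+B_1$. Here $B_0$ is a nonzero polynomial, and $B_1$ is a polynomial in $L$ whose smooth coefficients vanish at $0$. For every $j$,
\[
\frac1B=\sum_{m<j}\frac{(-B_1)^m}{B_0^{m+1}}+\frac{(-B_1)^j}{B_0^jB}.
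\]
Taylor's formula for the coefficients of $A$ and $B_1$ then gives
\[
\la\alpha,\beta\ra=\sum_{k+l<j}s^k\bar s^{\,l}R_{k,l}(L)+O(|s|^jL^M)
\]
with rational functions $R_{k,l}$. The error keeps this form, with another $M$, under any number of applications of $s\partial_s$ and $\bar s\partial_{\bar s}$. By \eqref{eq:leading} and Lemma~\ref{lem:orbit}(1),
\[
R_{0,0}(L)=-cL+R(L),\qquad R(L)=c_0+2\pi i\,r_{u,v}(L/4\pi),
\]
and $R$ is finite at infinity. It is real because the pairing is real.

In general, let $\mu\colon X'\to X$ be a semistable reduction with $s=t^\nu$. It is an isomorphism on each smooth fiber, so
\[
\la\alpha,\beta\ra(t^\nu)=\la\mu^*\alpha,\mu^*\beta\ra(t).
\]
We obtain an expansion in $t^k\bar t^{\,l}$. It is unique, hence invariant under multiplication of $t$ by $\nu$-th roots of unity. This gives \eqref{eq:expansion}. Finally, $\rho\to0$ and $|\nabla\rho|=O(|s|^{1/\nu-1}L^M)$. So $\rho$ is H\"older continuous with every exponent less than $1/\nu$.
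\end{proof}

\subsection{Proof of Theorem~\ref{thm:holder}}\label{sec:holder}
A nonconstant $R$ satisfies $R(L)-R(\infty)\sim CL^{-h}$ with $C\neq0$ and $h\geq1$. So H\"older continuity is equivalent to the constancy of $R$.

Fix $\mu\colon X'\to X$ as above, and form $K_N$ and $K_N'$ on $X'$. Let $\sT$ be the monodromy of $X$. On these two spaces it acts with finite order, and it agrees with its semisimple part. The semisimple part is an automorphism of the limit mixed Hodge structure that commutes with $N$ and preserves the cup product. We have $K=K_N^{\sT}$, and averaging over $\sT$ gives $K\cap K_N^+=K^+$.

\emph{(2) implies (1).} Let $a$ be an approximate primitive of $\mu^*\alpha$, and put $u=u(a)$. We claim that $\sT u-u\in K_N^+$.

The deck transformation $\sigma$ of $X'^\circ\to X^\circ$ is a bimeromorphic self-map of $X'$. Resolve its indeterminacy and take a further semistable reduction $\mu'\colon X''\to X'$, so that $\sigma\mu'$ is holomorphic as well. Pullback by either map preserves $\cE^\bullet$, $\cI^\bullet$ and $F$, and the mixed Hodge structure on $K_N$ is unchanged by base change. So $\mu'^*a$ and $(\sigma\mu')^*a$ are approximate primitives of the same form on $X''$. Their classes are $u$ and $\sT^{\pm1}u$. The claim follows from Lemma~\ref{lem:unique}.

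Thus $u$ is congruent modulo $K_N^+$ to its average, which lies in $K=K^+$. By Lemma~\ref{lem:orbit}(3), $R$ is constant.

\emph{(1) implies (2).} Suppose $K\neq K^+$, and choose a real $u\in K\setminus K_N^+$. By Lemma~\ref{lem:orbit}(3), some $r_{u,v}$ is nonconstant. Since $r_{u,\sT v}=r_{u,v}$, we may take $v$ invariant under $\sT$. Passing to its real or imaginary part, we may take $v$ real.

By Theorem~\ref{thm:CS}, $u$ extends to a class on $X'$. Applying $\nu^{-1}\mu_*$ extends it to a class on $X$, represented by a closed real form $\xi$. Let $\xi^{\geq p}$ be the sum of the components of $\xi$ of holomorphic degree at least $p$, and put
\[
a=i\,\xi^{\geq p},\qquad\alpha=da .
\]
Since $\xi$ has degree $2p-1$, we have $a-\bar a=i\xi$. Hence $\alpha=d\bar a$ lies in $F^p\cap\ol{F^p}$, so it is a real $(p,p)$-form. Also $u(\mu^*a)=iu$. Construct $\beta$ from $v$ in the same way. Then $c=0$ because $\alpha$ is exact, and $R$ is nonconstant by \eqref{eq:leading}. \qed

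\subsection{Proof of Corollary~\ref{cor:curves}}\label{sec:curves}
(1) For curves, $K$ is the mixed Hodge structure $H^1(X_0)$, and we may compute it on a normal crossing model. Its types are $(1,0)$, $(0,1)$ and $(0,0)$. The part of type $(0,0)$ is the first cohomology of the dual graph. So $K=K^+$ exactly when this graph is a tree.

(2) We may assume that the components are smooth. Otherwise, make the base change $s=t^2$ and resolve the resulting double points. This divides each edge in two, and the forms vanish on the new components. Both $L$ and $(j_\alpha,j_\beta)$ are halved, so the formula is unchanged.

Extend the forms $\kappa\partial\varphi_i$ on the $C_i$ to a smooth $(1,0)$-form $a$ on $X$. Then $da-\alpha$ pulls back to zero on each $C_i$, so $a$ is an approximate primitive. On $C_i$ we have $a-\bar a=\kappa\,d\varphi_i$. Integrating along loops in $X_0$ gives
\[
u(a)=-\kappa j_\alpha\in H^1(\Gamma,\C)=W_{-1}\subset H^1 .
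\]
Define $b$ likewise. The fiber integral of a smooth form is continuous. By the proof of Lemma~\ref{lem:fiber}, applied on each $C_i$, we get $c=0$ and $c_0=\sum\int_{C_i}\varphi_i\beta$ in \eqref{eq:affine}. If $j_\alpha=0$, then $R$ is constant.

In general, write $j_\alpha=Nx$ with $x$ of weight $1$. As in \eqref{eq:limit}, with $h=m=m'=1$, we have $y\,r_{j_\alpha,j_\beta}(y)\to\frac1{2i}\int x\cup j_\beta$. Since $r_{j_\alpha,j_\beta}$ is rational,
\[
R(L)=c_0+2\pi i\kappa^2\,r_{j_\alpha,j_\beta}(L/4\pi)=c_0-\frac1L\int x\cup j_\beta+O(L^{-2}).
\]
The periods of $x$ over the vanishing cycles form a harmonic cochain on $\Gamma$. By the Picard--Lefschetz formula, this cochain represents $\pm Nx$, and $\int x\cup j_\beta=\pm(j_\alpha,j_\beta)$ with a universal sign.

To fix the sign, take $\alpha=\beta$ and put $\xi=\Pi_su$, where $u=u(a)$. Then $2\pi i\int\Pi_su\cup u=-2\pi i\int\xi\cup\bar\xi\leq0$. So the sign is $+$. \qed

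\section{Application to parabolic automorphisms of K3 surfaces}\label{sec:k3}

Let $\pi\colon X\to\mathbb P^1$ be a projective elliptic K3 surface. Let $T$ be an automorphism of infinite order that preserves every fiber, and let $\omega$ be a K\"ahler form with $\int_{X_s}\omega=1$. Replace $T$ by a power, so that it lies in the finite index subgroup of \cite[Section~5]{Cao1} and preserves every component of a fiber and every branch at a node. Put
\[
\alpha=T_*\omega-\omega,\qquad\beta=T^*\omega-\omega .
\]
By \cite[Corollary~3.2.20]{FT} and \cite[Section~5]{Cao1}, the limit $\lim k^{-2}T^k_*\omega$ exists and is the pullback of a current on $\mathbb P^1$. This current has continuous local potentials of the form
\begin{equation}\label{eq:potential}
\phi=\tfrac12\la\alpha,\beta\ra+\tfrac12\int_{X_s}f\omega+(\text{a smooth function}),\qquad f\in C^\infty(X).
\end{equation}
The second term is H\"older continuous by \cite{Bar}.

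\begin{proof}[Proof of Corollary~\ref{cor:k3}]
A singular fiber that is not of type $I_m$ is simply connected. There $K=0$, and $c=0$ because $\phi$ is continuous. So $\phi$ is H\"older continuous there by Theorem~\ref{thm:holder}.

Let $X_0$ have type $I_m$. Choose a coordinate $w$ on each normalized component $C_i$, so that the point $\infty$ of $C_i$ is glued to the point $0$ of $C_{i+1}$. Then $T$ acts on $C_i$ by $w\mapsto\tau_iw$. Since $T$ preserves $s$, its multipliers on the two branches at a node are inverse to each other. So all $\tau_i$ have a common value $\tau$.

On $C_i\setminus\{\infty\}$ write $\omega=dd^c\psi_i$, where $\psi_i-(\int_{C_i}\omega)\log|w|^2$ is smooth at $\infty$. The potential of $\beta$ on $C_i$ is $\psi_i(w)-\psi_i(\tau w)$. Its values at $0$ and $\infty$ differ by $(\int_{C_i}\omega)\log|\tau|^2$. Hence the period of $j_\beta$ around $\Gamma$ is $\pm\log|\tau|^2$. Replacing $\tau$ by $\tau^{-1}$ shows that $j_\alpha=-j_\beta$. On a cycle with $m$ edges, this gives $(j_\alpha,j_\beta)=-(\log|\tau|^2)^2/m$. Corollary~\ref{cor:curves} and \eqref{eq:potential} now yield
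\[
\phi(s)=\phi(0)+\frac{(\log|\tau|^2)^2}{2m\log|s|^{-2}}+O(L^{-2}),
\]
and $\phi$ is H\"older continuous if $|\tau|=1$.

If $|\tau|\neq1$, then $\phi$ is not H\"older continuous. Neither is $\phi\circ\pi$, as one sees on a local section through a smooth point of $X_0$. The example below shows that this case occurs.
\end{proof}

\begin{example}
Put $e(t)=t^8-1$ and consider
\[
y^2=x^3+x^2+e(t)(x-3).
\]
The discriminant of the cubic is $-4e(e^2+74e-3)$, which has $24$ simple zeros. So this is an elliptic K3 surface with $24$ fibers of type $I_1$. Let $T$ be the translation by the section $P=(3,6)$.

The fiber at $t=1$ is $y^2=x^2(x+1)$. The function $(y+x)/(y-x)$ identifies its smooth part with the group $\C^*$ and takes the value $3$ at $P$. Thus $\tau=3^{\pm1}$ for $T$, which therefore has infinite order. The limit current has continuous potentials that are not H\"older continuous with any exponent.
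\end{example}

\end{document}
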